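\documentclass[10pt,a4paper]{article}
\usepackage[left=24mm,right=24mm,top=20mm,bottom=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\title{Strongly regular graphs of negative Latin square type\\[2pt]
with every rational density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
We prove that for every rational number $\alpha$ between $0$ and $1$ there
are infinitely many strongly regular graphs with parameters
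$(n^2,\,g(n+1),\,g^2+3g-n,\,g(g+1))$ and $g=\alpha n$. The integer $n$ can be
taken divisible by any prescribed number. The same holds for the parameters
$(n^2,\,g(n-1),\,g^2-3g+n,\,g(g-1))$ of Latin square type. The construction
needs no initial strongly regular graph and no computation.
\end{abstract}

\section{Introduction}

The parameters
\begin{equation}\label{parameters}
 \bigl(n^2,\ g(n+\eps),\ g^2+3\eps g-\eps n,\ g(g+\eps)\bigr)
\end{equation}
are of \emph{negative Latin square type} for $\eps=1$ and of \emph{Latin
square type} for $\eps=-1$. For large $n$, the ratio $g/n$ is close to the
edge density. The classical infinite families in which this ratio is constant
come from finite fields, where $n$ is a prime power, and from regular symmetric
Hadamard matrices with constant diagonal, where $g/n=1/2$; see~\cite{bvm}.
Starting from two sporadic graphs, Golubyatnikov~\cite{gol} recently obtained
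families with $\eps=1$, $n=36\cdot3^j$ and $g\in\{n/3,\,n/3-1\}$. We know of no
earlier infinite family of either type in which $g/n$ is a constant whose
denominator has two distinct prime factors.

We show that every rational ratio $g/n\in(0,1)$ occurs infinitely often for
both types, and that $n$ can be made divisible by any given integer
(Theorem~\ref{thm:main}). The graphs are very large, and we do not estimate
their orders. As in the constructions of Wallis~\cite{wallis},
Fon-Der-Flaass~\cite{fdf} and Muzychuk~\cite{muz}, the vertex set is divided
into fibres, and different groups of fibres are joined through mutually
orthogonal spaces of functions. A related use of asymptotic design theory is due
to Fickus and Jasper~\cite{fj}. The affine designs of
\cite{wallis,fdf,muz} are replaced here by Lemma~\ref{lem:fibre}, and their
lines by Lemma~\ref{lem:pattern}. Both rest on Lemma~\ref{lem:orthogonal},
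which gives orthogonal matrices with prescribed entries over any cyclic group.

Graphs are finite and simple. We use the fact that a regular graph is strongly
regular when its adjacency matrix has two eigenvalues $\theta,\tau$ on
$\one^\perp$; then $\mu=k+\theta\tau$ and $\lambda=\mu+\theta+\tau$. We write
$[m]=\{1,\dots,m\}$, $J$ for an all-ones matrix, and $V_m$ for the space of real
functions with sum zero on a set of size $m$, usually $\Z_m$. Direct sums of
function spaces are orthogonal. The \emph{density} of a $(0,1)$-matrix is the
mean of its entries.

\section{The construction}

Fix a rational number $\alpha\in(0,1)$. Let $Z$ be a finite set and $P$ a
subspace of $\R^Z$. A map $\pi\colon\Omega\to Z$ is \emph{balanced} if all its
preimages have the same size. We then call $\{f\circ\pi:f\in P\}$ a \emph{copy}
of $P$ on $\Omega$. The \emph{pullback} of a $Z\times Z$ matrix $B$ along balanced
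maps $\pi,\pi'$ is the matrix $(B_{\pi(\omega),\pi'(\omega')})$. It acts between the
two copies of $\R^Z$ as $(|\Omega|/|Z|)B$ and vanishes on the orthogonal complement.

Let $0\ne P\subseteq\one^\perp$, and let $\nu\ne0$ be rational. A \emph{pattern of
type $P$ and scale $\nu$} is a graph $H$ with a $(0,1)$-matrix
$A_{ij}=A_{ji}^{\mathsf T}$ on $Z\times Z$, of density $\beta_{ij}$, for each edge
$ij$. We require that the rows and columns of $A_{ij}-\beta_{ij}J$ lie in $P$.
We also require that the matrix with blocks $(A_{ij}-\beta_{ij}J)/|Z|$ on the edges
and zero blocks elsewhere have only the eigenvalues $\alpha\nu$ and $(\alpha-1)\nu$
on $\R^{V(H)}\otimes P$. The pattern is \emph{plain} if all $\beta_{ij}$ equal
$\alpha$. Taking the trace of a diagonal block in the square of this matrix shows
that a plain pattern is regular of valency $\nu^2\dim P$.

Let $\Omega=[m_0]\times\Omega'$, and suppose that
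\begin{equation}\label{fibre}
 \R^\Omega=\R^{m_0}\oplus P_1\oplus\dots\oplus P_K ,
\end{equation}
where $\R^{m_0}$ consists of the functions of the first coordinate and each $P_k$
is a copy of $P$. The graph $\Gamma$ will have vertex set $[N]\times[Q]\times\Omega$.
Its \emph{fibres} are the sets $\{(i,q)\}\times\Omega$, and its \emph{parts} are the
sets $\{i\}\times[Q]\times\Omega$. The functions on a part decompose into the
constants, one copy of $V_{Qm_0}$, and the spaces $P_k$ of its fibres.

An \emph{arrangement of scale $\nu$} consists of patterns of type $P$ and scale
$\nu$ whose vertices are fibres, and patterns of type $V_{Qm_0}$ and scale $\nu/Q$
whose vertices are parts. An edge \emph{covers} a pair of fibres if it joins these
fibres or their parts. No pair may be covered twice, and no pair inside a part may
be covered. Each fibre $u$ must lie in $k_u\le K$ patterns of the first kind, and
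each part in exactly one pattern of the second kind.

At each fibre, assign distinct summands $P_k$ to the patterns through it. At each
part, assign the copy of $V_{Qm_0}$ to the pattern through it. Between the two ends of
an edge $ij$ of a pattern, the adjacency matrix of $\Gamma$ is the pullback of $A_{ij}$
along the maps defining the assigned copies. There are no other edges.

\section{A criterion for strong regularity}

\begin{theorem}\label{thm:criterion}
Consider an arrangement of scale $\nu$ with $NQ=\nu^2|\Omega|$. Suppose that a
symmetric $N\times N$ matrix $T$ satisfies the following conditions.
\begin{enumerate}
\item Its diagonal entries are $-\alpha$, its row sums are $\alpha\nu/Q$, and its only
 eigenvalues are $\alpha\nu/Q$ and $(\alpha-1)\nu/Q$.
\item An edge covering a pair of fibres in parts $i\ne j$ has density $\alpha+T_{ij}$.
 If $T_{ij}\ne0$, all such pairs are covered.
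\end{enumerate}
Then each fibre $u$ forms an uncovered pair with exactly $(K-k_u)\nu^2\dim P$ fibres
outside its part. If $k_u=K$ for all $u$, then $\Gamma$ is strongly regular with
parameters~\eqref{parameters}, where $\eps n=\nu|\Omega|$ and $g=\alpha n$.
\end{theorem}

\begin{proof}
Let $A$ be the adjacency matrix of $\Gamma$. Let $X$ agree with $A-\alpha J$ inside the
parts and on the covered pairs of fibres, and vanish elsewhere. Then $X$ is the sum of
$T\otimes J$ and one matrix for each pattern, formed by the pullbacks of the blocks
$A_{ij}-\beta_{ij}J$. The first summand acts on the functions constant on parts, and each
other summand acts on the sum of the copies assigned to its pattern. These spaces are
mutually orthogonal. Each summand has only the eigenvalues $\eps\alpha n$ and
$\eps(\alpha-1)n$ on its space and vanishes on the orthogonal complement. If $\Pi$ is the
projection onto the sum of these spaces, we obtain
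\begin{equation}\label{square}
 X^2=\eps(2\alpha-1)nX+\alpha(1-\alpha)n^2\Pi,\qquad X\one=\eps\alpha n\one .
\end{equation}

Let $d_u$ count the fibres that lie in the part of $u$ or form a covered pair with $u$.
Every nonzero entry $\xi$ of $X$ satisfies $\xi^2=(1-2\alpha)\xi+\alpha(1-\alpha)$.
For a vertex $w\in u$, the $(w,w)$ entry of~\eqref{square} therefore gives
$d_u|\Omega|=n^2\Pi_{ww}$. Summing over $w\in u$ gives $d_u=\nu^2(m_0+k_u\dim P)$.
There are $\nu^2(m_0+K\dim P)$ fibres in all, and the first assertion follows.

If all $k_u=K$, then $X=A-\alpha J$ and $\Pi=I$. Thus $\Gamma$ has valency $g(n+\eps)$,
and its eigenvalues on $\one^\perp$ are $\eps g$ and $\eps(g-n)$.
\end{proof}

\section{Orthogonal matrices with prescribed entries}
\label{sec:orthogonal}

For $b\ge2$, put $R_b=\R[z]/(1+z+\dots+z^{b-1})$, with involution $z^*=z^{-1}$. This ring
acts on $V_b$, with $z$ as the cyclic shift. A \emph{gain} is a power of $z$. A
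\emph{weighing matrix} of \emph{weight} $w>0$ is a square matrix $W$ of gains and zeros with
$WW^*=wI$. Kronecker products show that the weights are closed under multiplication.

Let $q\equiv1\pmod b$ be a prime power and $\chi\colon\F_q^*\to\langle z\rangle$ a surjective
homomorphism, with $\chi(0)=0$. The matrix $(\chi(u\cdot v))$, indexed by representatives of
the points of $\mathrm{PG}(k,q)$, is a weighing matrix of weight $q^k$~\cite{berman}. Hence
weight $q^2$ occurs in the coprime orders $q^2+1$ and $q^2+q+1$, and by direct sums in all
large orders. Every prime not dividing $b$ has a power congruent to $1$ modulo $b$, so
\begin{equation}\label{twopower}
 \text{every integer coprime to $b$ divides the weight of a weighing matrix of $2$-power order.}
\end{equation}

For elements $x_i$ of a commutative ring with involution, we use the standard array
\[
 C(x_1)=(x_1),\qquad
 C(x_1,\dots,x_e)=\begin{pmatrix}C'&x_eI\\-x_e^*I&C'^*\end{pmatrix},
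 \qquad C'=C(x_1,\dots,x_{e-1}).
\]
It satisfies $CC^*=C^*C=\sum x_ix_i^*\,I$. Index it by $\F_2^{e-1}$. Its diagonal entries are
$x_1$ or $x_1^*$. The positions whose indices differ only in coordinate $i-1$ contain
$\pm x_i$ or $\pm x_i^*$, and all other entries are zero.

The difficulty is that $-1$ need not be a gain. We first remove signs over $R_\ell$ for a
prime $\ell$, and write $y$ for the generator of this ring. The use of quadratic Gauss sums
for this purpose goes back to de Launey and Dawson~\cite{dld}.

\begin{lemma}\label{lem:signs}
Let $\ell\ge7$ be prime and $d=\ell^{2N^2}$. For any signs $\tau_{ij}$, $i,j\in[N]$, there are
unitary matrices $U_i,U'_j$ of order $d$ over $R_\ell$ such that all entries of
$\tau_{ij}\sqrt d\,U_iU_j'^*$ are powers of $y$.
\end{lemma}

\begin{proof}
By taking Kronecker products, it suffices to treat at most one minus sign with matrices of
order $\ell^2$. For a quadratic form $q$ on $\F_\ell^2$, let $U(q)$ have $(u,v)$ entry
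$\ell^{-2}\sum_\xi y^{q(\xi)+\xi\cdot(u-v)}$. Then $U(q)U(q')^*=U(q-q')$ and $U(0)=I$.
For $c\ne0$, completing the square shows that the entries of $\ell\,U(\xi_1^2-c\xi_2^2)$ are
powers of $y$ multiplied by the quadratic character of $c$. Take
$U_i=U(\xi_1^2-c_i\xi_2^2)$ and $U'_j=U((c'_j-1)\xi_2^2)$. Put $c_i=c'_j=1$, except in the row
and column of the minus sign. There, choose nonzero squares with $c_i+c'_j-1$ a nonsquare.
This is possible because every nonzero element of $\F_\ell$ is a sum of two nonzero squares.
\end{proof}

Let $\ell>2b^2$ be a prime with $\ell\equiv1\pmod b$. A \emph{word} is a polynomial
$\varphi=\sum_{u\in\F_\ell}\varphi_uy^u$ whose coefficients are gains of $R_b$ or zeros.
It is \emph{null} if $\varphi(1)=0$. Its \emph{norm} is $|\varphi|^2=\varphi\varphi^*$,
computed in $R_b\otimes R_\ell$. The Gauss sum $\gamma=\sum_u\chi(u)y^u$ is a null word of
norm $\ell$.

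\begin{lemma}\label{lem:words}
There are words $\varphi_\pm$ with $\varphi_\pm(1)=\pm2b$ and a positive multiple $A_0$ of
$\ell$ such that both elements $A_0-\ell|\varphi_\pm|^2$ are sums of norms of null words.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the additive group generated by the norms of null words. Write $x\equiv x'$
if $\ell(x-x')\in\Lambda$. Since $|\gamma|^2=\ell$, all integers are congruent to $0$.
Put $f_s(k)=z^sy^k+z^{-s}y^{-k}$.

Given distinct $u,u',v,v'\in\F_\ell$, choose a word $\psi$ supported on $2(b-1)$ other points
with $\psi(1)=-z^s-1$. The word $z^sy^u+y^v+\psi$ is null and remains so when $u$ is replaced by
$u'$ or $v$ by $v'$. The alternating sum of the four norms gives
\[
 f_s(u-v)-f_s(u'-v)-f_s(u-v')+f_s(u'-v')\in\Lambda .
\]
Thus, modulo $\Lambda$, the difference $f_s(k+h)-f_s(k)$ is independent of $k\notin\{0,-h\}$.
It is then additive in $h$, and so is annihilated by $\ell$. With $c_s=f_s(1)$, we obtain
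$f_s(k)\equiv c_s$ for all $k\ne0$. In particular, $c_{-s}=f_s(-1)\equiv c_s$.

Suppose that $z^{s_1}+\dots+z^{s_r}$ is an integer $m$. Let $\varphi$ have $2r$ nonzero
coefficients, namely each $z^{s_i}$ twice. Then
\[
 |\varphi|^2\equiv rc_0+4\sum_{i<j}c_{s_i-s_j}
 \equiv2\sum_{i,j}c_{s_i-s_j}-rc_0=(2m^2-r)c_0 .
\]
If the $s_i$ list $\Z_b$ once, then $\varphi$ is null, so $bc_0\equiv0$. For $\varphi_+$, let the
$s_i$ consist of $b$ zeros. For $\varphi_-$, let them list each nonzero residue $b$ times.
In both cases $b$ divides $m$ and $r$, so $-\ell|\varphi_\pm|^2\in\Lambda$.

The sum of the norms of all null words is a positive rational number. Indeed, computed modulo
$y^\ell-1$, its constant term is a positive integer, its other coefficients are equal by
symmetry, and its coefficients have sum zero. Add a suitable multiple of this sum to the
expressions for $-\ell|\varphi_\pm|^2$ to make all multiplicities nonnegative.
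\end{proof}

\begin{lemma}\label{lem:orthogonal}
Let $S\supseteq R_b$ be a commutative real algebra with involution. Let $\cA\subset S\setminus\{0\}$
be finite and closed under the involution and under multiplication by $z$. Suppose that
$E=\sum_{x\in\cA}xx^*$ is a positive real number. For every $\delta>0$ there is a square matrix
$W$ over $\cA\cup\{0\}$ such that $WW^*$ is a positive real multiple of $I$ and the proportion of
zeros in each row is less than $\delta$. Moreover, every positive rational number is a quotient
of two weights.
\end{lemma}

\begin{proof}
We use matrices of polynomials in $y$, modulo $y^\ell-1$, with coefficients in $\cA\cup\{0\}$.
Replacing $y$ by the cyclic shift of $\F_\ell$ gives a matrix over $\cA\cup\{0\}$. On $V_\ell$ it
acts as the original matrix read over $S\otimes R_\ell$, and on the constants it acts as the
value at $y=1$. To \emph{remove the signs} from an array $X=(\tau_{ij}v_{ij})$, replace each entry
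by $v_{ij}\otimes\tau_{ij}\sqrt d\,U_iU_j'^*$, as in Lemma~\ref{lem:signs}. Over $S\otimes R_\ell$,
this multiplies a scalar $XX^*$ by $d$.

\emph{A dense matrix.} Take a large prime $\ell$ as above, a large power $e$ of $2$, and a positive
multiple $j$ of $4b^2$ with $j|\cA|\le e$. Let $v_1,\dots,v_e$ list each $x\gamma$, $x\in\cA$,
exactly $j$ times, followed by zeros. Let $P_1,\dots,P_e$ be the translation matrices of an
elementary abelian group of order $e$, and $H$ a real Hadamard matrix of order $2^{e-1}$.
In each row of $C(v_1P_1,\dots,v_eP_e)(H\otimes I_e)$ there are, for every $i$, exactly $2^{e-1}$
positions containing $\pm v_i$ or $\pm v_i^*$. Removing the signs gives a matrix $X_0$, of order
$r_0$ say, with $X_0(1)=0$ and
\[
 X_0X_0^*=2^{e-1}j\ell d_0E\,I=4b^2wE\,I\quad\text{over }S\otimes R_\ell .
\]
Here $d_0$ depends only on $\ell$ and $e$, and the last equality defines an integer $w\ge2^{e-1}$.
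The proportion of nonzero coefficients in each row is $(1-1/\ell)j|\cA|/e$, which we can make
greater than $1-\delta$.

\emph{Matrices with prescribed mean.} The matrix $F=(y^{uv})$ has weight $\ell$ over $R_\ell$,
and $p^{\ell-1}$ is a weight over $R_\ell$ for every prime $p\ne\ell$. Hence every positive
$(\ell-1)$st power is a weight. Let $A\ge A_0$ be a multiple of $\ell$. By the Hilbert--Waring theorem,
$(A-A_0)/\ell$ is the sum of the weights of weighing matrices $W_i$ over $R_\ell$, whose number is
bounded independently of $A$. Let $F$ and the $W_i$ act on separate tensor factors. For $x\in\cA$
and either sign, form the following list of commuting normal matrices:
\begin{itemize}
\item $x\varphi_\pm F$, in the first place;
\item $x\varphi I$, for the null words $\varphi$ in the expression for $A_0-\ell|\varphi_\pm|^2$;
\item $x'\gamma I$, repeated $A_0/\ell$ times, for each $x'\in\cA\setminus\{x\}$;
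\item $x'\gamma W_i$, for each $x'\in\cA$ and each $i$.
\end{itemize}
Their norms have sum $AE$. Pad the lists with zeros to a length independent of $x$, the sign and $A$.
Apply $C$ and remove the signs. The factor $d$ does not depend on $A$, so we may now choose
$A=4b^2\ell^2dw$. This exceeds $A_0$ when $e$ is large.

Put $\ell^k=\ell^2d$. We have obtained a matrix $X_{\pm x}$ over $\cA\cup\{0\}$, indexed by a set
$\mathcal I\times\F_\ell^k$. The $k$ coordinates come from $F$, from the removal of signs and, last,
from $y$. On the functions with sum zero along the last coordinate, $X_{\pm x}X_{\pm x}^*$ equals
$dAE=4b^2wE\ell^{2k-2}$. On the functions independent of that coordinate, $X_{\pm x}$ acts as
$\pm2b\,\Delta\otimes J_{\ell^{k-1}}$. Here $\Delta$ is diagonal with entries $x$ or $x^*$, and the
choice depends only on the position in $\mathcal I$.

\emph{Assembly.} Let $x_1,\dots,x_f$ list each element of $\cA$ exactly $w$ times, and let $t\ge fk$.
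In $C(x_1,\dots,x_f)$, replace each entry $\pm x$ belonging to the $i$th variable by the pullback of
$X_{\pm x}$ along the projection of $\F_\ell^t$ onto its $i$th set of $k$ coordinates. Call the result
$X_1$, and identify its index set with $\Z_r\times\F_\ell^t$. Let $Y_i\subset\R^{\F_\ell^t}$ consist
of the functions of the $i$th set of coordinates with sum zero along the last of them. Only the
$i$th variable acts on $Y_i$. On the constants, $X_1$ acts as $2b\ell^{t-1}$ times a direct sum of
copies of $C(x_1,\dots,x_f)$ and its entrywise conjugate. It vanishes on the orthogonal complement
of $Y=\R\one\oplus Y_1\oplus\dots\oplus Y_f$. Thus $X_1X_1^*$ is
\[
 \lambda=4b^2wE\ell^{2t-2}
\]
times the projection onto $\R^r\otimes Y$.

The space $Y^\perp$ is a sum of $K$ copies of $V_\ell$ defined by linear functionals, and
$K\to\infty$ with $t$. Pull $X_0$ back along these functionals to obtain matrices $X_0^{(\kappa)}$.
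Each acts only on its own copy, where it is $\sqrt\lambda$ times a unitary matrix. Put
$m=\lceil K/r\rceil+1$, and choose distinct translations $T_1,\dots,T_K$ of $\Z_m\times\Z_r$ with
nonzero first coordinates. With the tensor factors in the appropriate order, define
\[
 W=I_m\otimes I_{r_0}\otimes X_1+\sum_{\kappa=1}^KT_\kappa\otimes X_0^{(\kappa)}
 \quad\text{on}\quad\Z_m\times\Z_r\times[r_0]\times\F_\ell^t .
\]
The summands have disjoint supports and act on complementary orthogonal subspaces. Hence $W$ is a
matrix over $\cA\cup\{0\}$ with $WW^*=\lambda I$. Since $K/(mr)\to1$, it has the required proportion
of zeros for large $t$.

Finally, take $\cA=\langle z\rangle$. For fixed $\ell,e,t$, the weight $\lambda$ is proportional to
$j$. Any two positive multiples $j$ of $4b^2$ can be used with the same large $e$ and $t$.
\end{proof}

Write $\sigma_c$ for row $c$ of the matrix $I-J/m$ of order $m$.

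\begin{corollary}\label{cor:bases}
Let $\delta>0$, and let $U$ and $\cF\subset R_b\otimes U$ be one of the following.
\begin{enumerate}
\item[(i)] $U=V_m$ with $m\ge2$, and $\cF$ consists of the vectors $z^s\sigma_c$.
\item[(ii)] $U=V_m$ with $b\mid m$, and $\cF$ consists of the vectors containing each gain $m/b$ times.
\item[(iii)] $U=\R^m$, and $\cF$ consists of all vectors of gains.
\end{enumerate}
For some $M$ and some $s>(1-\delta)M$, the module $R_b\otimes U^M$ has an orthogonal basis in which
each vector has $s$ blocks from $\cF$ and $M-s$ zero blocks. In case~(ii), there is also a weighing
matrix of order $M$ and weight $s$.
\end{corollary}

\begin{proof}
In case~(iii), apply Lemma~\ref{lem:orthogonal} to the circulants with first rows in $\cF$.
In the other cases, $\sum_{f\in\cF}f^*f$ is invariant under all coordinate permutations, has positive
real diagonal, and has zero row sums. It is therefore a positive multiple of $I-J/m$. Index the
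coordinates by $\Z_{m-1}\cup\{\infty\}$. The reflection exchanging $\one/\sqrt m$ with the unit vector at
$\infty$ identifies $V_m$ with $\R^{\Z_{m-1}}$ and commutes with all permutations fixing $\infty$.
Under this identification, the $m-1$ shifts of $f\in\cF$ are the rows of a circulant. These
circulants satisfy the hypotheses of Lemma~\ref{lem:orthogonal}, and the rows of $W$ give the basis.
All members of $\cF$ have the same norm, so $s$ is the same in every row.

In case~(ii), the shifts of $f$ have sum $mf(\infty)\sigma_\infty$. Adding the rows in each block row
shows that replacing each block by its entry $f(\infty)$ gives a weighing matrix.
\end{proof}

A \emph{similarity} is a nonzero multiple of a bijective linear isometry. For fixed $b$, a
\emph{splitting} of $P\subseteq\R^Z$ is a similarity $Y\colon V_b^{M'}\to P^M$ whose nonzero blocks have
the form $v\mapsto v\circ\pi$ with $\pi\colon Z\to\Z_b$ balanced. Every block column has the same number
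$s$ of nonzero blocks, and $Y^{\mathsf T}Y=(s|Z|/b)I$. By taking traces, every block row has
$s\dim P/(b-1)$ nonzero blocks. Thus the supports of the block columns form a regular $s$-uniform
hypergraph on $[M]$ with $M'$ edges, possibly repeated. The space $P^M$ is a sum of copies of $V_b$,
one on $e\times Z$ for each edge $e$.

Letting $R_b$ act on $V_b$, we see that a weighing matrix is a splitting of $V_b$. In the same way,
cases~(ii) and~(iii) give splittings of $V_m\otimes V_b$ and $\R^m\otimes V_b$.

\begin{corollary}\label{cor:splitting}
If $b\mid m$, then $V_m$ has a splitting.
\end{corollary}

\begin{proof}
Regard $V_m\otimes V_b$ as a space of functions $f(u,c)$. Case~(i), with the roles of $b$ and $m$
exchanged, gives a similarity $Y_1\colon(V_m\otimes V_b)^{M_1}\to V_m^{M_1'}$ with nonzero blocks
$f\mapsto f(\,\cdot+u_0,c)$. Case~(ii) gives a similarity $Y_2\colon V_b^{M_2'}\to(V_m\otimes V_b)^{M_2}$
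with nonzero blocks $v\mapsto v(c+\pi(u))$, where $\pi$ is balanced. Every block of
$(Y_1\otimes I_{M_2})(I_{M_1}\otimes Y_2)$ is the product of one block of $Y_1$ and one block of $Y_2$,
so this map is a splitting.
\end{proof}

\section{Patterns of every density}

A \emph{system} on a finite set is a family $(G_{ij})$ of square matrices over $R_b$ with
\[
 G_{ii}=I,\qquad G_{ij}^*=G_{ji},\qquad G_{ij}G_{jk}=G_{ik}.
\]
Kronecker products of systems are systems, and so is $(G_{\kappa(i)\kappa(j)})$ for any map $\kappa$.
If a Hermitian matrix $(B_{ij})$ over $R_b$ satisfies a real quadratic equation, then so does
$(B_{ij}G_{ij})$. If $W$ has weight $w$ and $W_i$ denotes $W$ acting on the $i$th factor of a tensor
power, then $(W_iW_j^*/w)$ is a system.

\begin{lemma}\label{lem:system}
For distinct $i,j\in[N]$, let $w_{ij}=w_{ji}$ be a nonzero rational number and $a_{ij}=a_{ji}$ an
integer with $0<a_{ij}<b$. There are a system $(G_{ij})$ and a rational number $c>0$ such that, for
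$i\ne j$, every nonzero entry of $cw_{ij}G_{ij}$ is a sum of $a_{ij}$ distinct gains.
\end{lemma}

\begin{proof}
We begin with a way to produce systems. Let $U_1,\dots,U_N$ be block matrices over $R_b$ that are
unitary on $R_b\otimes V_m^k$, with blocks of order $m$ having zero row and column sums. Let the rows of
$Y$ be a basis from Corollary~\ref{cor:bases}(i), so that $YY^*=\lambda I$ with $\lambda$ rational.
On $(\R^M)^{\otimes N}\otimes\R^k\otimes V_m$, let $Y_i$ act as $Y$ on the $i$th and last factors, and let
$U_i$ act on the last two. Then
\begin{equation}\label{free}
 G_{ij}=\lambda^{-1}Y_iU_iU_j^*Y_j^*
\end{equation}
is a system. A row of $Y_i$ is supported on a line in direction $i$ of $[M]^N$, and lines in different
directions share at most one point. Also, $\sigma_cB\sigma_{c'}^{\mathsf T}=B_{cc'}$ when $B$ has zero row
and column sums. For $i\ne j$, every nonzero entry of $\lambda G_{ij}$ is therefore a gain times an entry of
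$U_iU_j^*$.

Suppose first that all $a_{ij}=1$. Call $t\in\mathbb Q^*$ a \emph{parameter} if there is a system on $[N]$
in which all nonzero entries of $tG_{ij}$, $i\ne j$, are gains. Parameters are closed under multiplication,
and every weight is a parameter. To find a negative one, take a prime $q\equiv-1\pmod{b^N}$ and the
$q+1$ cosets of the $(q+1)$st powers in $\F_{q^4}^*$. By uniform cyclotomy~\cite{bmw}, a nontrivial
additive character has sum $q-1-q^2$ on one coset and $q-1$ on each of the others. Let $h$ be a balanced
map from the cosets to the gains, and put $C_h=(h(u-v))_{u,v\in\F_{q^4}}$, with zero diagonal. This matrix
annihilates the constants. Its eigenvalue on a nontrivial character is $-q^2$ times the value of $h$ on the
exceptional coset. Choose $h_1,\dots,h_N$ so that together they give a balanced map to
$\langle z\rangle^N$. For $U_i=C_{h_i}/q^2$ and $i\ne j$, we have $U_iU_j^*=-C_{h_ih_j^*}/q^2$.
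By~\eqref{free}, $-\lambda q^2$ is a parameter.

Lemma~\ref{lem:orthogonal} now shows that every nonzero rational number is a quotient of parameters.
Clearing denominators, we find a parameter $t_e$ for each pair $e=\{i,j\}$ such that $t=w_et_e$ does not
depend on $e$. Take a system with parameter $t_e$, and replace the index $j$ by $i$ in it, so that its
$(i,j)$ member becomes $I$. In the Kronecker product of these systems, the member at $e$ becomes a matrix
of gains and zeros after multiplication by $\prod_{e'\ne e}t_{e'}=cw_e$, where $c=t^{-1}\prod_{e'}t_{e'}$.
If $c<0$, include one more factor with a negative parameter. This settles the case $a_{ij}=1$.

Now let $0<a<b$, and consider two families of circulants of order $b$. The first consists of those whose
first row contains each gain once. The second consists of the matrices $B-(a/b)J$, where $B$ is a
$(0,1)$-circulant with row sum $a$. By symmetry, $\sum xx^*$ is a positive rational multiple of $I-J/b$ in
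each family. Repeat each family so that this multiple is a square, apply $C$, and normalize. Let $U_1,U_2$
be the resulting matrices, with their array indices in separate tensor factors, and let
$U_0=I\otimes(I-J/b)$. The entries of $U_1U_0^*$ and $U_2U_0^*$ are rational multiples of gains. Every block
of $U_1U_2^*$ is a rational multiple of a product of one circulant from each family, so its entries are
rational multiples of sums of $a$ distinct gains. By~\eqref{free}, there is a system on $\{0,1,2\}$ with the
same properties.

For each pair $\{i,j\}$, use this system with $a=a_{ij}$, sending $i$ to $1$, $j$ to $2$ and all other indices
to $0$. In the Kronecker product $(G'_{ij})$, each entry $G'_{ij}(\xi,\eta)$ with $i\ne j$ is a rational
multiple of a sum of $a_{ij}$ distinct gains. Apply the case already proved to the set of indices $(i,\xi)$,
prescribing $w_{ij}$ times this rational coefficient wherever it is nonzero. If $G''$ is the resulting system,
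the block matrices $G_{ij}=\bigl(G'_{ij}(\xi,\eta)\,G''_{(i,\xi),(j,\eta)}\bigr)_{\xi,\eta}$ form the required
system.
\end{proof}

The next lemma supplies both a starting matrix for the patterns and the matrix $T$. Its choice of circulants
follows Craigen's construction of signed group Hadamard matrices~\cite{craigen}.

\begin{lemma}\label{lem:quotient}
Let $r,s$ be positive integers with $4\mid r+s$, and let $\theta\in\{r,-s\}$. There is a symmetric integer
matrix with zero diagonal, entries of absolute value at most $4$, eigenvalues $r$ and $-s$, and row sums
$\theta$. Its order is $r+s$ times a power of $2$.
\end{lemma}

\begin{proof}
Put $d=r+s$, and let $\zeta$ be the cyclic shift of $\Z_{2d}$. Apply $C$ to the matrices
\[
 \zeta^i+\zeta^{-i},\qquad\zeta^d(\zeta^i-\zeta^{-i})\qquad(i\text{ odd},\ 0<i<d/2)
\]
to obtain a $(0,\pm1)$-matrix $H$ with $H^{\mathsf T}H=dI$. Each of these circulants has symmetric support,
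and the supports partition the odd residues. Divide the columns of $H$ into $d$ classes according to the pair
$\{2c,2c+1\}$ containing their coordinate in $\Z_{2d}$. Each row has exactly one nonzero entry in each class.
Two rows in different block rows share at most two nonzero blocks, and hence at most four nonzero positions.
Two rows in the same block row share a position only when their indices differ by $\pm2i$, so they share at
most two.

Let $\Delta$ be the diagonal projection onto $s$ of the classes. The matrix $H\Delta H^{\mathsf T}-sI$ has the
required order, entries and eigenvalues. The sum of the columns in a class is a $(\pm1)$-eigenvector, with
eigenvalue $r$ if the class was selected and $-s$ otherwise. Conjugate by the corresponding diagonal matrix of
signs.
\end{proof}

From now on, fix $\eps=\pm1$ and write $\alpha=a/b$ with $a$ and $b$ divisible by $8$.

\begin{lemma}\label{lem:pattern}
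Suppose that $P$ has a splitting, and let $0<a'<b$ be an integer. There are a rational number $c_0>0$, positive
integers $v_0,N_0$, and a regular bipartite graph $B$ of positive valency with the following property. For every
weighing matrix of order $u$ and weight $w$, there is a pattern of type $P$, scale $\eps c_0w$ and order
$v_0u^{N_0}$ containing an induced copy of $B$. The edges of this copy have density $a'/b$, and all other edges
have density $\alpha$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:quotient}, with $r=a$ and $s=b-a$, gives after scaling a symmetric rational matrix $S$ with zero
diagonal and eigenvalues $\eps\alpha$, $\eps(\alpha-1)$. Let $N_0$ be its order, and assume $S_{12}\ne0$.
Take the set of \emph{labels} $[N_0]\cup\{1',2'\}$, and define $S_{ij}$ on it by ignoring the primes. Apply
Lemma~\ref{lem:system} with $w_{ij}=S_{ij}$ wherever this is nonzero, with $a_{1'2'}=a'$, and with $a_{ij}=a$ for
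the other pairs. This gives $c$ and $(G_{ij})$.

For a weighing matrix $W$, form $\widetilde S=(S_{ij}W_iW_j^*)$ on $[N_0]\times[u]^{N_0}$. Give each index $\xi$
its first coordinate as a label $\kappa(\xi)$, except that the two ends of one nonzero entry in block $(1,2)$
receive the labels $1'$ and $2'$. The matrix
\[
 X=\bigl(c\,\widetilde S_{\xi\eta}\,G_{\kappa(\xi)\kappa(\eta)}\bigr)
\]
is Hermitian and satisfies the quadratic equation with roots $\eps cw\alpha$ and $\eps cw(\alpha-1)$. Its nonzero
entries join different labels. They are sums of $a'$ distinct gains between the labels $1'$ and $2'$, and of $a$
distinct gains elsewhere. Such a sum acts on $V_b$ as a $(0,1)$-circulant, so $X$ defines a pattern of type $V_b$
and scale $\eps cw/b$.

Let $Y\colon V_b^{M'}\to P^M$ be a splitting. Replace $X$ by $X\otimes I$, giving each vertex one new coordinate
in $[M']$ for each label. Let $\widehat Y$ apply $Y$ to the $\kappa$th new coordinate at the vertices with label
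$\kappa$. Adjacent vertices use different coordinates, so each nonzero block of
$\widehat Y(X\otimes I)\widehat Y^{\mathsf T}$ is the pullback of a single block of $X$. Since
$Y^{\mathsf T}Y=(s|Z|/b)I$, this is a pattern of type $P$ and scale $\eps cws/b$. Its order is a constant times
$u^{N_0}$.

The graph $B$ induced on the labels $1',2'$ depends only on the supports of $G_{1'2'}$ and $Y$, and hence not on
$W$. By unitarity and traces, all rows and columns of $G_{1'2'}$ have the same number of nonzero entries. The
hypergraph of $Y$ is regular and uniform, so $B$ is regular.
\end{proof}

\section{Decomposition of a fibre}

\begin{lemma}\label{lem:glue}
Let $\cH_1,\dots,\cH_K$ be regular hypergraphs of positive valencies $h_1,\dots,h_K$, each with at most
$h=\sum h_i$ edges. There is a finite set $X$ that can be partitioned, for each $i$, into copies of $\cH_i$ in
such a way that the edges of all these copies have an $h$-colouring with the following properties. The edges of
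each copy have distinct colours, and the edges of each colour partition $X$.
\end{lemma}

\begin{proof}
Let $\cH'_i$ be the disjoint union of all injectively edge-coloured copies of $\cH_i$. By symmetry, every
$h_i$-subset of $[h]$ is the set of colours at the same number $c_i$ of its points. Let $X$ contain
$c_1\cdots c_K$ points for each ordered partition $(C_1,\dots,C_K)$ of $[h]$ with $|C_i|=h_i$. All $h_i$-subsets
occur as $C_i$ equally often, and this number is a multiple of $c_i$. We can therefore identify $X$ with the points
of a disjoint union of copies of $\cH'_i$ so that the set of colours at each point is its $C_i$. Each point then lies
on exactly one edge of each colour.
\end{proof}

\begin{lemma}\label{lem:fibre}
There are positive integers $L,m_0,D$, with $m_0$ and $D$ divisible by $b$, such that $\Omega=[m_0]\times[D]^t$ has a
decomposition~\eqref{fibre} with $P=\R^L\otimes V_b$ for every $t\ge1$.
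\end{lemma}

\begin{proof}
Write $\R^b\otimes V_b=(\one\otimes V_b)\oplus(V_b\otimes V_b)$. Corollary~\ref{cor:bases}(ii), with $m=b$ and
$\delta=1/b$, gives splittings of both summands with the same $M$ and $s$. Their hypergraphs have valencies $s$ and
$(b-1)s$, and they have $M$ and $(b-1)M$ edges. Both edge numbers are at most $D=bs$, so Lemma~\ref{lem:glue} applies.
Place the splittings on the resulting copies of the hypergraphs. This decomposes $\R^X\otimes\R^b\otimes V_b$ into
copies of $V_b$, one for each edge. The $L_0=|X|/s$ copies of one colour have supports that partition the underlying
set, so their sum is a copy of $\R^{L_0}\otimes V_b$. Since $|X|b=L_0D$, the space $\R^{L_0D}\otimes V_b$ is a sum of
$D$ copies of $\R^{L_0}\otimes V_b$. Tensoring and iterating, we obtain
\begin{equation}\label{spread}
 \R^{LD^i}\otimes V_b\ \text{ is a sum of $D^i$ copies of }\ \R^L\otimes V_b\qquad(L_0\mid L,\ i\ge0).
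\end{equation}

This argument holds for every modulus $b\ge2$. Apply it with $D$ in place of $b$. There are an integer $L_1$ and
arbitrarily large $K$ such that $\R^{L_1K}\otimes V_D$ is a sum of $K$ copies of $\R^{L_1}\otimes V_D$. By
Corollary~\ref{cor:splitting}, the space $V_D$ has a splitting with respect to the original $b$. Let its hypergraph
be $s'$-uniform. For large $K$, Lemma~\ref{lem:glue} applies to $K$ copies of this hypergraph and gives a set $X'$.
Use the splitting, tensored with $\R^{L_1}$, on each of the $K$ summands, and again collect the edges of each colour.
We find that
\begin{equation}\label{strip}
 \R^{m_0}\otimes V_D\ \text{ is a sum of copies of }\ \R^L\otimes V_b ,
\end{equation}
where $m_0=|X'|L_1K$ and $L=L_1|X'|/s'$. After tensoring with $\R^{bL_0}$, we may assume that $b\mid m_0$ and
$L_0\mid L$.

The orthogonal complement of $\R^{m_0}$ in $\R^\Omega$ is the sum of one copy of
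$\R^{m_0}\otimes\R^{D^i}\otimes V_D$ for each $0\le i<t$. Apply~\eqref{strip} and then~\eqref{spread} to each of them.
\end{proof}

\section{Infinite families of both types}

We use the following extension of Wilson's decomposition theorem, due to Barber, K\"uhn, Lo and
Osthus~\cite[Theorem~1.2]{bklo}. For every regular graph $H$ of valency $h>0$, there is an $\eta>0$ with the following
property. A sufficiently large graph $G$ of minimum degree at least $(1-\eta)|V(G)|$ has an edge decomposition into copies
of $H$, provided that $h$ divides all its degrees and $|E(H)|$ divides $|E(G)|$.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$ be rational and $\eps=\pm1$. There is an integer $D\ge2$ with the following property. Every positive
integer $m$ has a positive multiple $n_0$ such that a strongly regular graph with parameters~\eqref{parameters} exists for
$n=n_0D^t$ and $g=\alpha n$, for all $t\ge0$.
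\end{theorem}

\begin{proof}
Take $m_0$, $D$ and $P=\R^L\otimes V_b$ from Lemma~\ref{lem:fibre}. By Corollary~\ref{cor:bases}(iii), the space $P$ has a
splitting. Apply Lemma~\ref{lem:pattern} to $P$ with $a'=a+j$ for each $|j|\le4$, and call the resulting bipartite graphs
$B_j$.

Each $B_j$ decomposes some complete bipartite graph, as shown by H\"aggkvist~\cite{haggkvist}. This also follows from
Lemma~\ref{lem:glue}: regard $B_j$ as the incidence graph of a hypergraph, take sufficiently many copies, and use the
colours and the points of $X$ as the two sides. We may therefore fix $Q$ such that each $B_j$ decomposes $K_{Q,Q}$.
By Corollary~\ref{cor:splitting}, we can apply Lemma~\ref{lem:pattern} a tenth time, to $V_{Qm_0}$ with $a'=a$.

\emph{Choice of the scale.} Every positive rational number is a quotient of two weights. Clearing denominators, we can
choose the ten weighing matrices so that the first nine patterns have a common scale $\nu$ of sign $\eps$, the tenth has
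scale $\nu_0=\nu/Q$, and $\nu_0$ is an integer divisible by $mb$. The graphs $B_j$, and hence $Q$, are unaffected by this
choice. Let $v'$ be the largest divisor coprime to $b$ of the product of the ten orders. By~\eqref{twopower}, some weighing
matrix of $2$-power order has weight divisible by $v'$. Take its Kronecker product with each of the ten weighing matrices,
and keep the notation $\nu,\nu_0$ for the new scales. Since $b$ is even, the order of each pattern now divides $\nu_0b^i$
for some $i$.

The integers $a\nu_0+a$ and $(a-b)\nu_0+a$ have opposite signs and differ by $b|\nu_0|$. Lemma~\ref{lem:quotient} gives a
matrix $S$ with these eigenvalues and row sums $a\nu_0+a$. Then $T_0=(S-aI)/b$ satisfies the first condition of
Theorem~\ref{thm:criterion}. Its off-diagonal entries have the form $j/b$ with $|j|\le4$, and its order $N_1$ is $b|\nu_0|$
times a power of $2$.

All these objects now remain fixed. Put $\Omega=[m_0]\times[D]^t$ and $N=\nu_0^2Q|\Omega|$, so that $NQ=\nu^2|\Omega|$.
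Since $b\mid D$, for large $t$ the number $N/N_1$ is an integer divisible by the order of each of the ten patterns. Place
the $N$ parts in a rectangular array with $N/N_1$ rows of length $N_1$. Let $T$ be the direct sum of one copy of $T_0$ on
each row, and partition every column into copies of the tenth pattern.

\emph{The pairs with nonzero entry in $T$.} For each pair of distinct parts with entry $j/b\ne0$, decompose the complete
bipartite graph between their fibres into copies of $B_j$. We extend these copies, one at a time, to copies of the
corresponding pattern. Call a pair of fibres \emph{used} if it lies inside a part, is an edge of a copy of some $B_j$, or is
covered by a pattern already placed. At every stage there are at most $C\cdot NQ$ used pairs, with $C$ independent of $t$.
Hence at least half of the fibres lie in at most $4C$ used pairs. Choose the new vertices successively among these fibres,
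avoiding the vertices already in the current copy and all fibres that form a used pair with one of them.

A fibre in more than $4C$ used pairs can gain further pairs only through the boundedly many copies of the $B_j$ containing
it. Thus the number of used pairs at each fibre is bounded independently of $t$, and the choice is possible for large $t$.
Since $B_j$ is induced in its pattern, every added edge has a new end and was previously unused. The numbers $k_u$ are
bounded, while $K\to\infty$. We have obtained an arrangement satisfying both conditions of Theorem~\ref{thm:criterion}.

\emph{The remaining pairs.} Let $G$ be the graph of uncovered pairs of fibres in distinct parts. Its minimum degree is
$NQ-O(1)$. Let $H$ be the plain pattern obtained for $j=0$, which has valency $h=\nu^2\dim P$. By
Theorem~\ref{thm:criterion}, the fibre $u$ has degree $(K-k_u)h$ in $G$. Therefore
\[
 |E(G)|=\frac h2\Bigl(NQK-\sum_uk_u\Bigr).
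\]
Each row of the array contributes the same amount to $\sum_uk_u$. Both terms in the parentheses are thus multiples of $N/N_1$,
and so of $|V(H)|$. It follows that $|E(H)|$ divides $|E(G)|$.

For large $t$, the decomposition theorem partitions the edges of $G$ into copies of $H$. Exactly $K-k_u$ of them contain $u$.
Their edges have density $\alpha$ and join parts whose entry in $T$ is zero. After adding them, every fibre lies in $K$
patterns, and Theorem~\ref{thm:criterion} gives a strongly regular graph with parameters~\eqref{parameters} and
$n=|\nu|m_0D^t$. Since $m\mid\nu$, shifting the index $t$ completes the proof.
\end{proof}

For example, $\alpha=1/6$ gives strongly regular graphs with each of the parameter sets
\[
 \bigl(36u^2,\ u(6u+1),\ u(u-3),\ u(u+1)\bigr),\qquad
 \bigl(36u^2,\ u(6u-1),\ u(u+3),\ u(u-1)\bigr)
\]
for infinitely many $u$. Complementation replaces $g$ by $n-\eps-g$ in~\eqref{parameters}. Hence
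Theorem~\ref{thm:main} also holds with $g=\alpha n-\eps$.

\end{document}
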